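# A short proof of Yarmola's theorem on a randomly perturbed Cat Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yarmola constructed a rank one random perturbation of the Cat Map under which every initial distribution is attracted to a line segment. We give a short, self-contained proof. Near the segment, a small power of the distance to it contracts on average in one step. Every noise arc meets the stable line of the fixed point, so compactness makes this contraction global. The argument needs weaker hypotheses than the original and gives exponential convergence.

## 1. The theorem

### Setting

Let $f$ be the automorphism of the flat torus $\mathbb T^2$ given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In orthonormal eigencoordinates on the covering plane,
$$f(x,y)=(\mu x,\lambda y),\qquad \lambda=\mu^{-1}=\tfrac{3+\sqrt5}{2}.$$
Thus "horizontal" means parallel to the stable direction. Fix $\epsilon,\sigma,b,\beta>0$ and put
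$$a=\frac{\epsilon}{1-\mu},\qquad K(x,y)=|y|\,e^{x^2/2\sigma^2},\qquad S=[-a,a]\times\{0\},$$
$$W=\{|x|<a,\ K<b\},\qquad U'=\{|x|<a+\tfrac\beta2,\ K<b+\beta\}.$$
As in [1], these are regions of the torus: the projection is one-to-one on $U'$, and $(x,y)$ serve as coordinates there. Let $V$ be a smooth unit vector field on $\mathbb T^2$ such that

- **(V1)** in $W$, the field $V$ is tangent to the curves $y=\text{const}\cdot e^{-x^2/2\sigma^2}$, with $V(0,0)=(1,0)$;
- **(V2)** outside $U'$, the field $V$ is nowhere horizontal.

Nothing more is assumed on $U'\setminus W$.

Let $\Phi_t$ be the flow of $V$, and let $F_t=\Phi_t\circ f$. The perturbed dynamics is the Markov chain
$$X_n=F_{t_n}(X_{n-1}),$$
where $t_1,t_2,\dots$ are uniform on $[-\epsilon,\epsilon]$, independent of each other and of $X_0$. Its transition operator is $Ph(p)=\mathbb E\,h(F_tp)$, with $t$ uniform on $[-\epsilon,\epsilon]$. If $X_0$ has law $\nu$, we write $\nu P^n$ for the law of $X_n$. This is $\mathcal F_*^n\nu$ in [1].

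### The known result

**Theorem A** (Yarmola [1, Theorem 2]). *Suppose that $V$ satisfies (V1) and makes a small constant angle $\varphi$ with the vertical outside $U'$. Suppose also that*

- **(B1)** $\epsilon>3\big(\sigma\sqrt{4\ln\lambda/(1-\mu^2)}+b\big)$;
- **(B2)** $\beta<\epsilon/7$ *and* $\beta\le(\lambda-1)b$;
- **(B3)** $\beta/4>a\sin\varphi+(b+\beta)e^{-(a+\beta)^2/2\sigma^2}\tan\varphi$.

*Then there is exactly one invariant probability measure $\rho$, and it is singular and supported on $S$. For every Borel probability measure $\nu$, all weak limit points of $\nu P^n$ are supported on $S$, and $\frac1n\sum_{i<n}\nu P^i\to\rho$.*

Theorem 1 of [1] states that these conclusions hold for an open set of parameters; see Remark 1 below.

The only earlier proof I know is the original one, which uses thirteen lemmas and two propositions. It cuts $W$ into countably many layers, compares the motion between layers with transient Markov chains, and estimates the return rates to $W$ region by region.

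### What is new

The main contribution is the proof in Section 2. It uses two elementary lemmas and compactness, with no layers, comparison chains or explicit return estimates. It also gives a stronger statement.

**Theorem B.** *Assume (V1), (V2) and*
$$\epsilon^2>6\sigma^2\ln\lambda,\qquad \beta\le2\epsilon,\qquad b+\beta\le\lambda^3b. \tag{H}$$
*Let $\rho$ be the law of the point $\big(\sum_{k\ge0}\mu^kt_{k+1},\,0\big)\in S$. Then $\rho$ is invariant. There are $C<\infty$ and $r\in(0,1)$ such that, for every initial law $\nu$ and all $n\ge0$,*

**(a)** $\mathbb E\,d(X_n,S)\le Cr^n$;

**(b)** $\big|\mathbb E\,h(X_n)-\int h\,d\rho\big|\le Cr^n$ *for every $1$-Lipschitz $h:\mathbb T^2\to\mathbb R$.*

*In particular, $d(X_n,S)\to0$ almost surely and $\nu P^n\to\rho$ weakly.*

**Theorem B implies Theorem A.** The field in Theorem A satisfies (V2). Condition (B1) gives $\epsilon^2>36\sigma^2\ln\lambda$, and (B2) gives the other two inequalities in (H). Hence $\nu P^n\to\rho$ for every $\nu$. This proves the claims about limit points and averages, and taking $\nu$ invariant proves uniqueness. Finally, $\rho$ is singular because $S$ has zero area. Condition (B3) is not needed.

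### Credit for the methods

Using a small power of the distance to an invariant set as a Lyapunov function is a classical device of stochastic stability theory [3]. Benaïm and Lobry [4] and Benaïm and Schreiber [5, §4] combine it with accessibility to prove extinction in population models, and we follow the same general scheme. The distinction between noise arcs that lie in a stable leaf and those that do not appears in Yarmola's work on absolute continuity [2, §3.2]. No result from any of these sources is used below.

## 2. Proof of Theorem B

### Step 1. Contraction near the segment

For $\delta,s\in(0,1)$, with $\delta$ small, define
$$R=\{|x|<a,\ |y|<\delta\}\subset W,\qquad
u=\begin{cases}(|y|/\delta)^s&\text{on }R,\\ 1&\text{on }\mathbb T^2\setminus R.\end{cases}$$

**Lemma 1.** *One can choose $\delta,s,\theta\in(0,1)$ so that $Pu\le\theta u$ on $R$.*

*Proof.* Put $M=\ln\lambda+a^2/2\sigma^2$ and take $\delta<be^{-M}$, so that $R$ and $f(R)$ lie in $W$. For $(x,y)\in R$ and $|t|\le\epsilon$, write $(x_t,y_t)=\Phi_t(\mu x,\lambda y)$. This arc cannot leave $W$, because in $W$ the flow preserves $K$ and $|x_t|\le\mu|x|+\epsilon<a$. By (V1),
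$$y_t=y\,e^{Z_t},\qquad Z_t=\ln\lambda-\frac{x_t^2-\mu^2x^2}{2\sigma^2},\qquad |Z_t|\le M.$$

The arc has unit speed, and its slope is $-x_ty_t/\sigma^2=O(\delta)$. Therefore $x_t=\mu x+t+O(\delta)$, with constants depending only on $\epsilon$ and $\sigma$. Since $\mathbb E\,t=0$ and $\mathbb E\,t^2=\epsilon^2/3$,
$$\mathbb E\,Z_t=\ln\lambda-\frac{\epsilon^2}{6\sigma^2}+O(\delta). \tag{1}$$

By (H) we can fix $\delta$ and $c>0$ so that $\mathbb E\,Z_t\le-c$ throughout $R$. As $e^z\le1+z+z^2$ for $|z|\le1$, a small enough $s>0$ gives
$$\mathbb E\,e^{sZ_t}\le1-sc+s^2M^2=:\theta<1.$$
Finally, $u\le(|y|/\delta)^s$ on all of $W$, so $Pu(x,y)\le u(x,y)\,\mathbb E\,e^{sZ_t}\le\theta u(x,y)$. ∎

### Step 2. Every noise arc meets the stable line of the fixed point

**Lemma 2.** *For every $p\in\mathbb T^2$, the arc $\{\Phi_tp:|t|\le\epsilon\}$ contains a point $z$ with $f^nz\to0$.*

*Proof.* It suffices to show that the arc meets the projection of the $x$-axis to the torus. The lifts of this line are the horizontal lines through the lattice points. Their heights are dense in $\mathbb R$, because the stable direction has irrational slope in the standard coordinates. By the intermediate value theorem, a lift of the arc meets one of these lines unless its height is constant.

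Suppose then that the arc is horizontal. By (V2) it lies in $U'$. Write $p=(x,y)$. Both endpoints $(x\pm\epsilon,y)$ are in $U'$, so
$$|x|+\epsilon<a+\tfrac\beta2,\qquad e^{\epsilon^2/2\sigma^2}K(x,y)\le K(|x|+\epsilon,y)<b+\beta .$$
By (H) we have $\beta/2\le\epsilon$ and $e^{\epsilon^2/2\sigma^2}>\lambda^3\ge(b+\beta)/b$. Hence $|x|<a$ and $K(x,y)<b$, that is, $p\in W$. The only curve in (V1) that contains a horizontal segment is $y=0$. So $p$ itself lies on the $x$-axis. ∎

### Step 3. Compactness makes the contraction global

We have $0\le u\le1$, and $\{u<1\}=R$. Together with Lemma 1 this gives $Pu\le u$ everywhere, so the functions $P^nu$ decrease with $n$. The function $u$ is upper semicontinuous, since it is continuous on the open set $R$ and maximal elsewhere. By Fatou's lemma applied to $1-u$, each $P^nu$ is upper semicontinuous as well. Thus the sets
$$G_n=\{P^nu<1\}$$
are open and increasing.

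They cover the torus. Indeed, given $p$, Lemma 2 applied to $f(p)$ provides a noise sequence $(t,0,\dots,0)\in[-\epsilon,\epsilon]^n$ that takes $p$ into the open neighbourhood $R$ of $0$. All nearby noise sequences do the same, and they form a set of positive probability. So $p\in G_n$.

By compactness, $G_N=\mathbb T^2$ for some $N\ge1$. The upper semicontinuous function $P^Nu$ attains its maximum. After increasing $\theta<1$, we may therefore assume $P^Nu\le\theta$ everywhere. Then
$$P^Nu\le Pu\le\theta u\ \text{ on }R,\qquad P^Nu\le\theta=\theta u\ \text{ off }R.$$
Iterating gives $P^nu\le\theta^{\lfloor n/N\rfloor}$.

Moreover $d(\cdot,S)\le u$: on $R$ the distance is at most $|y|\le u$, and the torus has diameter less than $1$. For every initial law we obtain
$$\mathbb E\,d(X_n,S)\le\theta^{\lfloor n/N\rfloor}. \tag{2}$$
This proves (a). The bound is summable, so $d(X_n,S)\to0$ almost surely.

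### Step 4. The limit

On $S$ we have $F_t(x,0)=(\mu x+t,0)\in S$; at the endpoints this follows by continuity. The series defining $\rho$ therefore shows that $\rho$ is invariant.

Let $h$ be $1$-Lipschitz. Two points of $S$ driven by the same noise are within $2a\mu^k$ of each other after $k$ steps. Averaging one of the two starting points against $\rho$ gives $|P^kh-\int h\,d\rho|\le2a\mu^k$ on $S$.

Let $L\ge1$ be a common Lipschitz constant for the maps $F_t$, $|t|\le\epsilon$. Then $P^kh$ is $L^k$-Lipschitz, so on the whole torus
$$\Big|P^kh-\int h\,d\rho\Big|\le2a\mu^k+L^k\,d(\cdot,S).$$
For $k\le n$, evaluate this at $X_{n-k}$, take expectations and use (2):
$$\Big|\mathbb E\,h(X_n)-\int h\,d\rho\Big|\le2a\mu^k+L^k\theta^{\lfloor(n-k)/N\rfloor}.$$
Choose $\eta\in(0,1)$ so small that $L^\eta\theta^{(1-\eta)/N}<1$, and take $k=\lfloor\eta n\rfloor$. Both terms then decay exponentially in $n$. This proves (b), and with it $\nu P^n\to\rho$. ∎

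## 3. Remarks

**Remark 1 (the open set of examples).** Choose $\epsilon<1/10$, then $\sigma$ and $b$ small, then $\beta$ small, and then $\varphi>0$ small. Conditions (B1)–(B3) hold strictly, and $U'$ has diameter less than $1$, so it embeds in the torus. These conditions are open in the parameters.

To construct a field, take a smooth $\chi:\mathbb T^2\to[0,1]$ that equals $1$ on $\overline W$ and has compact support in $U'$. Set
$$V=(\cos\alpha,\sin\alpha),\qquad \alpha=\chi\arctan(-xy/\sigma^2)+(1-\chi)\big(\tfrac\pi2-\varphi\big).$$
This field satisfies the hypotheses of Theorem A, so Theorem 1 of [1] follows as well.

**Remark 2 (the attractor is the whole segment).** The series defining $\rho$ is a continuous function on $[-\epsilon,\epsilon]^{\mathbb N}$, where the product measure has full support. Constant sequences already give every value in $[-a,a]$. Hence $\operatorname{supp}\rho=S$.

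**Remark 3 (constants).** The integer $N$ and the final value of $\theta$ come from compactness, so the rate $r$ is not explicit. The proof in [1] gives quantitative lower bounds for return probabilities along the way. They are not part of Theorem A, and we do not recover them.
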